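\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Generating the closed walks of transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed walks of every connected locally finite quasi-transitive graph without an ultra-fat $K_{\aleph_0}$ minor are generated by finitely many orbits of cycles. This extends Hamann's theorem on planar graphs, proves a conjecture of Albrechtsen and Hamann, and shows that these graphs are accessible. For Cayley graphs without a $K_t$ minor we also prove a uniform version: the number of relators needed is at most linear in the number of generators, with a factor that depends only on~$t$.
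\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{quasi-transitive} if its vertices fall into finitely many orbits under its automorphism group. Hamann~\cite{H-Planar} proved that the first homology group of a planar locally finite quasi-transitive graph, and even its set of closed walks, is generated by finitely many orbits. This implies the theorems of Droms~\cite{Droms} and Dunwoody~\cite{D-Planar} on finite presentability and accessibility. We strengthen Hamann's theorem in two ways: we replace planarity by a much weaker condition, and for Cayley graphs in any proper minor-closed class we bound the number of orbits.

A set of cycles \emph{generates} a closed walk if the walk becomes null-homotopic when a disc is attached along each of the cycles. A \emph{model} of $K_{\aleph_0}$ consists of disjoint connected vertex sets $V_1,V_2,\ldots$ and internally disjoint $V_i$--$V_j$ paths $E_{ij}$ that avoid all other sets~$V_k$. Following~\cite{AH}, we call it \emph{ultra-fat} if
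\[
d(V_i,V_j)\ge\min\{i,j\},\quad d(V_i,E_{kl})\ge\min\{i,k,l\},\quad d(E_{ij},E_{kl})\ge\min\{i,j,k,l\}
\]
whenever $i\ne j$, $i\notin\{k,l\}$ and $\{i,j\}\neq\{k,l\}$, respectively. A graph with such a model has $K_{\aleph_0}$ as an \emph{ultra-fat minor}.

\begin{thm}\label{thm_main}
Let $G$ be a connected locally finite quasi-transitive graph that does not have $K_{\aleph_0}$ as an ultra-fat minor. Then the closed walks of~$G$ are generated by cycles of bounded length, and hence by finitely many $\Aut(G)$-orbits of cycles.
\end{thm}

Albrechtsen and Hamann~\cite[Conjecture~7.6]{AH} conjectured the corresponding statement for the cycle space, which follows. Note that nothing is assumed about the ends of~$G$. Their structure is instead a consequence of the theorem.

\begin{cor}\label{cor_access}
Every inaccessible connected locally finite quasi-transitive graph has $K_{\aleph_0}$ as an ultra-fat minor.
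\end{cor}

In a Cayley graph, orbits of closed walks correspond to relators. Our second theorem bounds how many of them are needed.

\begin{thm}\label{thm_uniform}
For every $t$ there is a constant $c_t$ with the following property. If the Cayley graph of a group $\Gamma$ with respect to a finite generating set $S$ has no $K_t$ minor, then $\Gamma$ has a presentation $\langle S\mid R\rangle$ with $|R|\le c_t|S|$.
\end{thm}

The linear dependence on $|S|$ is best possible, and $c_t$ has to grow with~$t$, see Remark~\ref{rem_lower}.

\medskip

Hamann's theorem has been extended several times. Esperet, Giocanti and Legrand-Duchesne~\cite{EGL} proved accessibility for locally finite quasi-transitive graphs without a $K_{\aleph_0}$ minor, and finite presentability for the corresponding groups. Results of MacManus give the conclusion of Theorem~\ref{thm_main} if $G$ is quasi-isometric to a planar graph~\cite{M-Access,M-Note} and, most recently, if it is quasi-isometric to a graph without a $K_{\aleph_0}$ minor~\cite{M-Rigid}. All these graphs satisfy our hypothesis, because a quasi-isometry turns a sufficiently fat model into a model~\cite{GP}. The earlier work on fat minors in~\cite{AH,M-Fat} takes finite generation of the cycle space, or finite presentability, as an assumption. As for the number of relators, Georgakopoulos~\cite{G-Cubic} showed that six suffice for cubic planar Cayley graphs and asked about planar Cayley graphs of higher degree.

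We do not decide whether the graphs in Theorem~\ref{thm_main} are quasi-isometric to planar graphs. We also leave open whether Theorem~\ref{thm_uniform} has an analogue for arbitrary transitive graphs or for excluded fat minors.

The proof of Theorem~\ref{thm_main} is self-contained. If short cycles do not suffice, an extremal argument yields three diverging rays that are joined by infinitely many claws (Section~\ref{sec_ears}). We replace two of the rays by many distant rays (Section~\ref{sec_strands}) and build the minor by moving its branch sets back and forth through the claws (Section~\ref{sec_minor}). Section~\ref{sec_hom} contains the consequences. We prove Theorem~\ref{thm_uniform} in Sections~\ref{sec_finite} and~\ref{sec_count}.

\section{Indecomposable cycles and their ears}\label{sec_ears}

Up to the end of Section~\ref{sec_minor}, let $G$ be a connected locally finite quasi-transitive graph whose closed walks are \emph{not} generated by cycles of bounded length. We write $|W|$ for the length of a walk~$W$, and $B(x,r)$ for the closed ball of radius~$r$ around~$x$. The vertices of a one-way infinite walk $R$ are $R(0),R(1),\ldots$

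The \emph{rank} $\rho(W)$ of a closed walk $W$ is the least $n\ge0$ such that the cycles of length at most~$n$ generate~$W$. For two $u$--$v$ walks $X,Y$ put $\rho(X,Y):=\rho(XY^{-1})$. This number does not change if we extend $X$ and~$Y$ by the same walk. We have
\begin{equation}\label{eq_ultra}
\rho(X,Y)\le|X|+|Y|\qquad\text{and}\qquad\rho(X,Z)\le\max\{\rho(X,Y),\rho(Y,Z)\}.
\end{equation}
Consequently, the second inequality is an equality if $\rho(X,Y)\ne\rho(Y,Z)$.

As in~\cite{H-Planar}, a cycle $C$ is \emph{indecomposable} if $\rho(C)=|C|$. By~\eqref{eq_ultra}, such a cycle is geodesic, that is, it contains a shortest path between any two of its vertices. If some closed walk has rank $n>0$, then some cycle of length~$n$ is indecomposable. So $G$ has arbitrarily long indecomposable cycles.

Let $C$ be indecomposable and let $u,v$ be vertices of~$C$, possibly equal. A $u$--$v$ walk $W$ is an \emph{ear} of~$C$ if $\rho(W,A)>|C|$ for a $u$--$v$ walk $A$ in~$C$. An ear may meet~$C$ in further vertices. By~\eqref{eq_ultra}, the number $\rho_C(W):=\rho(W,A)$ does not depend on~$A$. The \emph{gain} of~$W$ is $\rho_C(W)-|W|$. Choosing $A$ shortest, we see that the gain is at most $d(u,v)$. Let $g(C)$ be the largest gain of an ear of~$C$. Deleting initial edges that lie on~$C$ does not change $\rho_C(W)$. Hence
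\begin{equation}\label{eq_trim}
\rho_C(W)-|W|\le g(C)-s\quad\text{if the first $s$ edges of the ear $W$ lie on~$C$.}
\end{equation}

A \emph{fork} consists of three rays $R_1,R_2,R_3$ with a common first vertex~$o$ such that $R_1\cup R_2$ is a geodesic double ray and $d(R_3(t),R_1\cup R_2)=t$ for all~$t$. Note that then $d(R_i(t),R_j)\ge t/2$ for $i\neq j$. An \emph{$s$-claw} of the fork consists of three walks $L_1,L_2,L_3$ with a common first vertex such that $L_i$ ends on~$R_i$ and $d(L_i,R_j)\ge s$ for $i\ne j$. In particular, an $s$-claw has distance at least $s$ from~$o$.

\begin{prop}\label{prop_fork}
Some fork in $G$ has an $s$-claw for every $s\geq1$.
\end{prop}

\begin{proof}
Take indecomposable cycles $C_1,C_2,\ldots$ of strictly increasing lengths. Applying automorphisms and passing to a subsequence, we may assume that they have a common vertex and then, by local finiteness, that $C_n$ and $C_{n+1}$ share a path of length~$n$. The rest of $C_{n+1}$ is an ear of~$C_n$ with gain~$n$. Let $W_n$ be an ear of $C_n$ with largest gain, running from $u_n$ to~$v_n$. Then $d(u_n,v_n)\ge g(C_n)\ge n$.

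Let $P^n_1,P^n_2$ be the two $u_n$--$v_n$ paths in~$C_n$ and put $P^n_3:=W_n$. We apply automorphisms and pass to a subsequence a second time, so that all $u_n$ are the same vertex~$o$ and each sequence $(P_i^n)_n$ converges to a one-way infinite walk~$R_i$. Since the $C_n$ are geodesic, $R_1\cup R_2$ is a geodesic double ray. Suppose that a path $Q$ of length less than~$t$ joins $R_1\cup R_2$ to $R_3(t)$. Together with initial parts of the $R_i$ it forms a closed walk of length less than~$4t$. So for large~$n$, replacing the first $t$ edges of~$W_n$ by~$Q$ gives a shorter ear with the same value of~$\rho_{C_n}$, which is impossible. Thus the $R_i$ form a fork.

Given $s$, choose $n\ge2s$ so that $P_i^n$ and $R_i$ share their first $2s$ edges for $i=1,2,3$. Put $C:=C_n$, $W:=W_n$, $v:=v_n$ and $g:=g(C)$. Let $L_i$ be the inverse of what remains of $P_i^n$ when these $2s$ edges are deleted. We show that the $L_i$ form an $s$-claw.

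Suppose not. Then there are $i\ne j$ and a path $J$ of length $k<s$ from a vertex $y=R_j(q)$ to a vertex $x$ of~$L_i$. Note that $|d(o,x)-q|\le k$. Let $Q$ be the walk that follows $R_j$ from $o$ to~$y$ and then~$J$, so $|Q|=q+k$. We first show:
\begin{equation}\label{eq_star}
\text{if $j\ne3$, then $|Q|<g+|Y|$ for every walk $Y$ from $x$ to~$C$.}
\end{equation}
Choose $m$ so large that $C_m$ contains the first $\max\{q,2s\}$ edges of $R_1$ and of~$R_2$, and $|C_m|>|Q|+|Y|+|C|$. Let $Q'$ run from $o$ to~$y$ the other way round $C_m$ and then along~$J$. We have $\rho(QY,Q'Y)=|C_m|$. So by~\eqref{eq_ultra}, $Q'Y$ is an ear of~$C$ with $\rho_C(Q'Y)=|C_m|$. Its length is $|C_m|-q+k+|Y|$, and its first $2s$ edges lie on~$C$. Now \eqref{eq_trim} gives $q-k-|Y|\le g-2s$, which implies~\eqref{eq_star}.

Assume that $i=3$. Split $W$ at $x$ as $W'W''$ with $|W'|\ge2s$. By~\eqref{eq_star},
\[
\rho(Q,W')\le|Q|+|W'|<g+|W''|+|W'|=\rho_C(W).
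\]
Hence $QW''$ is an ear with $\rho_C(QW'')=\rho_C(W)$. Its first $\min\{q,2s\}$ edges lie on~$C$, so \eqref{eq_trim} yields $|W'|\le q+k-\min\{q,2s\}$. For $q\le 2s$ this contradicts $|W'|\ge2s$. For $q>2s$ it contradicts $|W'|\ge d(o,x)\ge q-k$.

So $i\neq3$, and $x$ lies on~$C$. Both $o$--$x$ paths in $C$ have length at least~$2s$. Let $A$ be a shortest one. It contains $z:=R_l(2s)$ as its vertex at distance $2s$ from~$o$ for some $l\in\{1,2\}$, and
\[
d(z,y)\le d(o,x)-2s+k\le q+2k-2s<q.
\]
In a fork this forces $j=l$. Thus $l\neq i$, so $A$ passes through~$v$. But then $|Q|\ge d(o,x)\ge d(o,v)\ge g$, which contradicts~\eqref{eq_star} for the trivial walk~$Y$.
\end{proof}

\begin{rem}
Three disjoint claws and the three rays $R_i-o$ yield a $K_{3,3}$ minor. So Proposition~\ref{prop_fork} alone gives a new proof of Hamann's theorem.
\end{rem}

We fix a fork as in Proposition~\ref{prop_fork} and write $P=\ldots p_{-1}p_0p_1\ldots$ for $R_1\cup R_2$, where $p_0=o$.

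\begin{lem}\label{lem_bypass}
For every $r$ there is a number $\beta(r)$ such that, for all $t\in\Z$, some $p_{t-r-1}$--$p_{t+r+1}$ path of length at most $\beta(r)$ avoids $B(p_t,r)$.
\end{lem}

\begin{proof}
An $s$-claw with $s>|t|+r$ avoids $B(p_t,r)$ and joins the two components of $P-B(p_t,r)$. So a path that avoids the ball exists. The length of a shortest one depends only on the orbit of the triple $(p_{t-r-1},p_t,p_{t+r+1})$, and there are only finitely many such orbits.
\end{proof}

\section{Finding distant double rays}\label{sec_strands}

The \emph{time} of a vertex $x$ is $\tau(x):=\min_{t\in\Z}\,(t+d(x,p_t))$. The minimum exists since every term is at least $-d(x,o)$. We have $\tau(p_t)=t$ and $|\tau(x)-\tau(y)|\le d(x,y)$. Put
\[
U_w:=\{x\in V(G)\mid d(x,p_{\tau(x)})\le w\}.
\]
Every vertex within distance $r$ of $U_w$ lies in $U_{w+2r}$. A sequence of vertices is \emph{$w$-monotone} if $\tau(y)\ge\tau(x)-w$ whenever $x$ precedes~$y$. A \emph{$w$-strand} is a $w$-monotone double ray in~$U_w$. As $U_w$ has only finitely many vertices of each time, the time along a strand runs from $-\infty$ to~$\infty$ and takes every integer value.

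\begin{prop}\label{prop_strands}
For all $k,K\ge1$ there is some $w$ such that $G$ has $k$ $w$-strands that are pairwise at least $K$ apart.
\end{prop}

The proof fills this section. It uses an augmenting path with long backward moves, an idea that appears in work on the coarse Menger conjecture, see~\cite{DNSS} and, for two paths, \cite{AHJKW,GP}. We shall obtain the distance conditions by choosing the augmenting path as cheap as possible for suitable costs.

We use induction on~$k$, for all $K$ simultaneously. For $k=1$ take~$P$. To find $k+1$ strands for a given~$K$, put
\[
c:=2k(2K+1)+1\qquad\text{and}\qquad D:=c+K,
\]
and take $k$ $w$-strands, the \emph{old} strands, that are pairwise at least $2D+K$ apart. Put
\[
\mu:=2(D+w)+K,\qquad M:=2c\mu,\qquad L:=(2k+1)M.
\]
The \emph{height} $h(x)$ of a vertex is its distance from the union of the old strands. A \emph{port} is a vertex of height~$D$. It \emph{belongs} to the unique old strand at distance~$D$ from it, and we fix a shortest path to that strand, its \emph{leg}. A \emph{passage} is a path between two ports whose vertices all have height at least~$D$.

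\begin{lem}\label{lem_passages}
There is an integer $H>D$ such that, for every $t\in\Z$, the following passages exist and have length at most $H-D$:
\begin{enumerate}[\rm(i)]
\item for every partition of the old strands into two non-empty classes, a passage between the classes whose ends have times in $[t-w,t+w]$;
\item a passage from a port of time at most $t-L$ to a port of time at least $t+L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Join the two classes through $p_t$ by a walk of length at most $2w$ in $B(p_t,w)$. Take its last vertex within distance $D$ of the first class, and the next vertex within distance $D$ of the second. The subwalk between them contains a passage as required.

(ii) Apply Lemma~\ref{lem_bypass} with $r:=L+2w+2D$. Extend the path at both ends, by at most $w$ edges each, to vertices of times $t-r-1$ and $t+r+1$ on an old strand. The resulting walk avoids $B(p_t,r-w)$. Its vertices of height at most $D$ lie in $U_{w+2D}$, so their times differ from~$t$ by more than~$L$. Among these vertices, take two consecutive ones whose times lie on different sides of~$t$. They are not adjacent, so they are ports, and the subwalk between them contains a passage as required.
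\end{proof}

Let $F$ be the set of vertices $x$ with $D\le h(x)\le H$. We define a digraph on $V(G)$ with two kinds of arcs. Here $\theta^+:=\max\{\theta,0\}$.
\begin{itemize}
\item A \emph{step} traverses an edge of~$G$ in either direction. It costs $1/H$ if both ends lie in~$F$, and $1$ otherwise.
\item A \emph{jump} $(x,y)$ leads from a port $x$ to any other port $y$ of the same old strand. It costs $2K+(\tau(y)-\tau(x)+M)^+/\mu$.
\end{itemize}
All costs are positive multiples of $1/(H\mu)$, so cheapest directed paths exist. Let $\delta(x,y)$ be the least cost of a directed $x$--$y$ path. Then $\delta(x,y)\le d(x,y)$, and each passage from Lemma~\ref{lem_passages} costs at most~$1$.

\begin{lem}\label{lem_cost}
Any two ports satisfy $\delta(x,y)\le c\,\bigl(1+(\tau(y)-\tau(x))^+/M\bigr)$.
\end{lem}

\begin{proof}
We claim that for $1\le j\le k$ there are $j$ old strands all of whose ports of time at most $\tau(x)-2jM$ can be reached from~$x$ at cost at most $j(2K+1)$. For $j=1$ one jump suffices. Given $j<k$ such strands, use Lemma~\ref{lem_passages}\,(i) with $t=\tau(x)-2jM-w$ to reach a port of time at least $\tau(x)-2jM-2w$ of a further strand. As $2w\le M$, one more jump of cost $2K$ proves the claim for $j+1$.

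By the case $j=k$ and Lemma~\ref{lem_passages}\,(ii), we reach a port $x'$ with $\tau(x')\ge\tau(x)+L$ at cost at most $k(2K+1)+1$. Applying the claim to~$x'$, we reach every port of time at most $\tau(x)+M$ at total cost at most~$c$. If $\tau(y)$ is larger, we repeat the argument starting from~$x'$.
\end{proof}

Let $N\ge1$. Choose ports $a,b$ with $\tau(a)\le-N$ and $\tau(b)\ge N$, and a cheapest directed $a$--$b$ path~$W$. Every subpath of~$W$ is a cheapest path as well. The jumps divide $W$ into paths of~$G$, possibly trivial, which we call its \emph{segments}. Each segment starts and ends at a port.

\begin{lem}\label{lem_jumps}
Every jump $(x,y)$ of $W$ satisfies $\tau(y)\le\tau(x)-\mu$. If $(x',y')$ is a later jump of~$W$ at the same old strand, then $\tau(x')\ge\tau(x)+2\mu$ and $\tau(y')\ge\tau(y)+2\mu$.
\end{lem}

\begin{proof}
Put $\theta:=\tau(y)-\tau(x)$. If $\theta\ge0$, the jump costs more than $2c(1+\theta/M)$. If $-\mu<\theta<0$, it costs more than $2c-1\ge c$. Both contradict Lemma~\ref{lem_cost}.

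If one of the other two inequalities fails, then the cost of the jump $(x,y')$ exceeds that of $(x',y')$, or that of $(x,y)$, by less than~$2$. So it is cheaper than these two jumps together, contrary to the choice of~$W$.
\end{proof}

\begin{lem}\label{lem_tube}
All vertices of $W$ have height at least~$K$. For some $w_1$ that does not depend on~$N$, the path $W$ lies in $U_{w_1}$ and is $w_1$-monotone.
\end{lem}

\begin{proof}
Consider a subpath of length $\ell\ge2$ that meets $F$ precisely in its ends. It consists of steps and costs~$\ell$. If its inner vertices have height less than~$D$, then its ends are ports, and Lemma~\ref{lem_cost} gives $\ell\le c+\ell/2$. So $\ell\le2c$, and all its heights are at least $D-c=K$. Otherwise its ends have height~$H$. They are joined to ports by paths in $F$ of length at most~$H$, and we get $\ell\le2+c+(\ell+2H)/2$. Hence $W$ lies in $U_{w'}$ for some $w'$ independent of~$N$.

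Let $x$ precede $y$ on $W$ with $\tau(y)<\tau(x)$. By Lemma~\ref{lem_jumps}, the time increases only in steps, and then by~$1$. So if $\tau(y)\ge\tau(a)$, some vertex before $x$ has time $\tau(y)$, and otherwise some vertex after $y$ has time $\tau(a)$. In both cases, $x$ and $y$ lie on a subpath whose ends have equal times. These ends are at most $2w'$ apart, so the subpath costs at most $2w'$ and has at most $2w'H$ steps. Its total decrease in time equals its total increase. Hence $\tau(x)-\tau(y)\le2w'H$.
\end{proof}

\begin{lem}\label{lem_apart}
If $E,E'$ are distinct segments, then $E'$ has distance at least $K$ from~$E$ and from the legs of the ends of~$E$.
\end{lem}

\begin{proof}
Every subpath of $W$ between $E$ and $E'$ contains a jump, so $d(E,E')\ge2K$. Let $x$ be an end of~$E$, let $z$ lie on its leg, and put $\alpha:=d(x,z)$. Suppose that $d(z,z')<K$ for some $z'\in E'$. Then $h(z')<D-\alpha+K$. The subpath of $W$ between $x$ and $z'$ contains a jump, and it contains a part of $E'$ between $z'$ and a port. That part has at least $D-h(z')>\alpha-K$ steps of cost~$1$. So the subpath costs more than $\alpha+K>d(x,z')$, which is impossible.
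\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_strands}]
We first discard some segments. Follow $W$ from~$a$. On reaching the start $x$ of a jump, go instead to the last vertex $y$ of~$W$ that is the end of a jump at the same old strand and satisfies $\tau(y)\le\tau(x)-\mu$. Then continue along $W$ from~$y$. By Lemma~\ref{lem_jumps} this gives an $a$--$b$ path $W'$ whose segments are segments of~$W$, in their original order.

Let $(x_1,y_1),\ldots,(x_m,y_m)$ be the jumps of $W'$ at an old strand~$S$, in order. They still satisfy the inequalities of Lemma~\ref{lem_jumps}. In addition we now have $\tau(y_{j+1})>\tau(x_j)-\mu$, and hence $\tau(y_{j+2})>\tau(x_j)+\mu$. Omitting undefined terms, we obtain
\begin{equation}\label{eq_gap}
\min\{\tau(x_{j+1}),\tau(y_{j+2})\}\ge\max\{\tau(x_j),\tau(y_{j+1})\}+\mu\qquad(0\le j<m).
\end{equation}
For $0<j<m$, let the \emph{link} $T_j$ be the walk from $x_j$ down its leg, along~$S$, and up the leg of~$y_{j+1}$. Define links $T_0$ and $T_m$ in the same way, except that $T_0$ comes along $S$ from time $-\infty$ and $T_m$ follows $S$ to time~$\infty$. If $m=0$, then $T_0=S$.

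As $S$ is $w$-monotone, the times on $T_j$ exceed the maximum in~\eqref{eq_gap} by at most $D+w$, and those on $T_{j+1}$ fall below the minimum by at most $D+w$. By the choice of~$\mu$, distinct links of~$S$ are therefore at least $K$ apart. So are links of distinct old strands, since these strands are at least $2D+K$ apart.

Concatenate each segment of $W'$ that ends in some $x_j$ with the link~$T_j$, and each link that ends in some $y_{j+1}$ with the segment that starts there. Exactly $k+1$ pieces have no predecessor: the first segment and the $k$ links~$T_0$. So we obtain $k+1$ walks. Each comes from $a$ or from time $-\infty$, and leads to $b$ or to time~$\infty$. They are pairwise at least $K$ apart by the previous paragraph and Lemmas~\ref{lem_tube} and~\ref{lem_apart}.

A link that follows its strand forwards is $\mu$-monotone. If $T_j$ follows it backwards, then its times lie in $[\tau(y_{j+1})-\mu,\tau(x_j)+\mu]$, an interval of length less than~$3\mu$. Each of our walks visits its segments in the order of~$W$. So it is $w_2$-monotone and lies in $U_{w_2}$, where $w_2:=w_1+6\mu$.

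Each walk contains a finite subwalk from time $-N$ to time~$N$. Erasing closed subwalks turns it into a $w_2$-monotone path, which meets the finite set of vertices of time $0$ in~$U_{w_2}$. Since $w_2$ does not depend on~$N$ and $G$ is locally finite, these $k+1$ paths converge for a suitable sequence $N\to\infty$. The limits are $w_2$-strands that are pairwise at least $K$ apart.
\end{proof}

\section{Finding an ultra-fat minor}\label{sec_minor}

We now move branch sets between rays like pebbles on a graph, as Bowler et al.~\cite{Ubiquity} do for ordinary minors.

By Proposition~\ref{prop_strands}, for every $n\ge1$ there are $n$ strands that are pairwise more than $2n+2$ apart. Let $\cS_n$ consist of one tail of each of them, taken in the direction of $R_1$ if $n$ is odd and of $R_2$ if $n$ is even. For $n\ge2$ put
\[
\cR_n:=\cS_{n-1}\cup\cS_n\cup\{R_3\}.
\]
While working with $\cR_n$, we replace its rays by tails that are pairwise more than $2n$ apart. A \emph{connector} for $S,S'\in\cR_n$ is a finite walk from $S$ to $S'$ with distance at least~$n$ from all other rays of~$\cR_n$. We call $S$ and $S'$ \emph{adjacent} if every finite vertex set is avoided by some connector for them.

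\begin{lem}\label{lem_raygraph}
Let $n\ge2$.
\begin{enumerate}[\rm(i)]
\item Each of $\cS_{n-1}$ and $\cS_n$ is connected with respect to adjacency.
\item There are $S\in\cS_{n-1}$ and $S'\in\cS_n$ with the following property. Outside every finite vertex set there are three walks with a common first vertex that end on $S$, $S'$ and $R_3$, respectively, and each of which has distance at least $n$ from all rays of $\cR_n$ except the one on which it ends.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $w$ so that both sets consist of tails of $w$-strands.

(i) Partition one of the sets into two non-empty classes, and let $R_i$ be the ray whose direction it follows. For large~$t$, a walk in $B(R_i(t),w)$ joins the classes. Take its last vertex within distance $n$ of the first class and the next vertex within distance $n$ of the second. Extend the subwalk between them by shortest paths to the two rays concerned. For large $t$ this is a connector. Some pair of rays occurs for infinitely many~$t$, and this pair is adjacent.

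(ii) Take an $s$-claw with $s$ large. For $i=1,2$, prolong $L_i$ by at most $w$ edges to a ray of the set that follows~$R_i$. Stop this walk when it first comes within distance~$n$ of a ray of that set, and continue by a shortest path to this ray. The new walk stays within distance $w+n$ of~$L_i$. So for large~$s$, the two new walks and $L_3$ satisfy the distance condition, and they avoid $B(o,s-w-n-1)$. Some pair $S,S'$ occurs for infinitely many~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The cycles of bounded length in a locally finite quasi-transitive graph form finitely many orbits. So it suffices to find an ultra-fat model of $K_{\aleph_0}$ in our graph~$G$.

We proceed in stages. At every moment we have finitely many sets~$V_i$. Each consists of a finite connected set~$F_i$, which will only grow, and a tail of one of our rays that starts in~$F_i$. We say that $V_i$ \emph{occupies} this ray. No ray is occupied twice, and unoccupied rays are \emph{free}. We also have finitely many finite walks $E_{ij}$ from $F_i$ to~$F_j$. These sets and walks will always satisfy the three inequalities in the definition of an ultra-fat model. After stage~$n$, the sets $V_1,\ldots,V_n$ will occupy the rays of~$\cS_n$, and $E_{ij}$ will be defined for all $i<j\le n$. In stage~$1$, let $V_1$ be the ray in~$\cS_1$.

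At the start of stage $n\ge2$, enlarge the sets $F_i$ along their tails until these tails lie in the shortened rays of~$\cR_n$. Call a vertex set \emph{remote} if it has distance at least~$n$ from all current sets $F_i$ and walks~$E_{ij}$. Let $V_n$ be a remote tail of~$R_3$, and let $F_n$ consist of its first vertex.

If $V_i$ occupies a ray that is adjacent to a free ray, we can \emph{move} it there. To do so, choose a remote connector that starts on the tail in~$V_i$ and ends at the first vertex of a remote tail of the free ray. Add to $F_i$ the old tail up to the start of the connector, and the connector itself. Then replace the rest of the old tail by the new one. All vertices new to $V_i$ have distance at least~$n$ from the other sets and from the walks, so the inequalities persist.

By Lemma~\ref{lem_raygraph}\,(i), moves within $\cS_{n-1}$ can make any prescribed ray occupied, provided that some ray of $\cS_{n-1}$ is occupied: move a nearest set there. Similarly, moves within $\cS_n$ can make any prescribed ray free, provided that some ray of $\cS_n$ is free: shift the sets along a shortest path to a free ray.

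Let $S,S'$ be as in Lemma~\ref{lem_raygraph}\,(ii). We repeat the following $n-1$ times. Make $S'$ free and make $S$ occupied, by $V_j$ say. Choose three walks as in that lemma, so far out that they are remote, that they end on the current tails in $V_j$ and $V_n$ and on a remote tail of~$S'$. Move $V_j$ to $S'$ along the first two walks. Let $E_{jn}$ be the third walk, and enlarge $F_n$ along its tail up to the end of~$E_{jn}$. This walk has distance at least $n$ from all earlier walks and from all sets other than $V_j$ and~$V_n$.

After this, one ray of $\cS_n$ is still free. We make $S'$ free and move $V_n$ there, which is possible since $R_3$ and $S'$ are adjacent by Lemma~\ref{lem_raygraph}\,(ii). This completes stage~$n$.

Finally, take as the $i$-th branch set the union of the sets $F_i$ over all stages. In each walk $E_{ij}$, choose a path that joins the $i$-th and the $j$-th branch set and meets them only in its ends. Any violation of one of the inequalities would already have occurred at some stage. So this is an ultra-fat model of~$K_{\aleph_0}$.
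\end{proof}

\section{Homology group and accessibility}\label{sec_hom}

Cycles that generate all closed walks also generate the first homology group, with any coefficients. In a Cayley graph, the words along them are defining relators, together with the trivial words of length at most~$2$. So Theorem~\ref{thm_main} has the following consequence, which contains~\cite[Conjecture~7.6]{AH}.

\begin{thm}\label{thm_hom}
Let $G$ be as in Theorem~\ref{thm_main}. Then its first homology group and its cycle space are generated by cycles of bounded length. In particular, they are finitely generated $\Aut(G)$-modules. If $G$ is a Cayley graph, then its group is finitely presented.\qed
\end{thm}

A graph is \emph{accessible} if the number of vertices needed to separate two of its ends is bounded. Hamann~\cite{H-Access} proved that a locally finite quasi-transitive graph is accessible if its cycle space is generated by cycles of bounded length. Together with Theorem~\ref{thm_hom}, this proves Corollary~\ref{cor_access}.

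\section{Finite subgroups}\label{sec_finite}

We turn to Theorem~\ref{thm_uniform}. From now on $t$ is fixed, and $\cX$ is the class of groups that have a Cayley graph without a $K_t$ minor with respect to some finite generating set. We shall use the following known result.

\begin{thm}[{\cite{EG,EGL} and \cite[Corollary~D]{M-Access}}]\label{thm_virtual}
Every group in $\cX$ has a subgroup of finite index that is a free product of finitely many infinite cyclic groups and fundamental groups of closed aspherical surfaces.
\end{thm}

By Babai's contraction lemma~\cite{B-Contraction}, $\cX$ is closed under taking finitely generated subgroups. Indeed, choose a connected set of orbit representatives for the subgroup and contract its translates. The result is a Cayley graph of the subgroup, and finitely many of its generators suffice.

Finite subgroups of groups in $\cX$ can be arbitrarily large, so the index in Theorem~\ref{thm_virtual} is not bounded in terms of~$t$. In this section we restrict how large finite subgroups can occur. The first lemma follows Babai's use of limits of finite transitive graphs~\cite{B-Maps}.

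\begin{lem}\label{lem_jordan}
There is some $J=J(t)$ such that every finite group $V\in\cX$ has an abelian normal subgroup $A_V$ of index at most $J$ that is generated by two elements.
\end{lem}

\begin{proof}
Suppose that $V_i$ is a counterexample for $J=i$, and let $G_i$ be a Cayley graph of it without a $K_t$ minor. Finite graphs without a $K_t$ minor have bounded average degree~\cite{Mader}. So the generating sets have bounded size, and we may assume that the labelled balls of the $G_i$ converge to those of a Cayley graph $G_\infty$ of a group $V_\infty\in\cX$.

Repeated use of the separator theorem~\cite{AST} shows that for every $\varepsilon>0$ there is some $N$ such that deleting at most $\varepsilon|V_i|$ edges splits $G_i$ into components with at most $N$ vertices each. One such component $X$ is left by at most $2\varepsilon|X|$ edges. For large $i$ it also occurs in~$G_\infty$. Thus $V_\infty$ is amenable. By Theorem~\ref{thm_virtual}, it has a normal subgroup $\Z^d$ of finite index with $d\le2$. In particular it is finitely presented, so $V_i$ is a quotient of it for all large~$i$. The image of $\Z^d$ contradicts the choice of~$V_i$.
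\end{proof}

We count finite groups as virtually cyclic.

\begin{lem}\label{lem_normal}
If $\Lambda\in\cX$ has a finite normal subgroup $Z$ with $|Z|\ge t$, then $\Lambda$ is virtually cyclic.
\end{lem}

\begin{proof}
Let $G$ be a locally finite Cayley graph of $\Lambda$ without a $K_t$ minor, and let $Q$ be the corresponding Cayley graph of $\Lambda/Z$. Choose $r$ with $Z\subseteq B_G(1,r)$. Every ball of radius $r$ in~$Q$ has a preimage of the form $\bigcup_{z\in Z}B_G(xz,r)$, which is connected.

Suppose that $\Lambda$ is not virtually cyclic. Groups of at most linear growth are virtually cyclic~\cite{Justin}, so the spheres of $Q$ have unbounded size. Hence some sphere of radius $R>r$ around $1$ contains vertices $x_1,\ldots,x_t$ that are pairwise more than $2r$ apart. The balls $B_Q(x_i,r)$ and $B_Q(1,R-r-1)$ are pairwise disjoint, and the last one sends an edge to each of the others. Lift a spanning tree of the last ball to~$G$. Its $Z$-translates are disjoint, and each sends an edge to the preimage of every $B_Q(x_i,r)$. So $G$ has a $K_{t,t}$ minor and thus a $K_t$ minor, a contradiction.
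\end{proof}

For a group $A$, let $A^m$ denote the subgroup generated by the $m$-th powers.

\begin{lem}\label{lem_Z}
There is some $q_0=q_0(t)$ such that every finite group $D\in\cX$ with $|D|\ge q_0$ has a normal subgroup $Z$ with $|Z|\ge t$ and the following property. If $V\in\cX$ is finite and contains~$D$, then $Z$ is normal in~$V$ or its normaliser satisfies $|N_V(Z)|\ge5|D|$.
\end{lem}

\begin{proof}
Put $e:=J!$, $f:=(5Je^2)!$ and $q_0:=Je^2f^2t^3$. The group $B:=D^e$ lies in $A_V$ for every $V$ as in the statement. It contains $A_D^e$, so $|D:B|\le Je^2$. Write $B\cong\Z_a\times\Z_b$, where $a$ divides~$b$. If $a\ge t$, let $Z:=\{x\in B\mid x^a=1\}$. Otherwise let $Z:=B^{fa}$. In both cases $Z$ is normal in~$D$ and $|Z|\ge t$.

Since $A_V$ centralises~$Z$, we may assume that $|A_V|<5|D|$. Then $|A_V:B|<5Je^2$, and hence $A_V^f\le B$. If $a\ge t$, then $Z$ consists of all solutions of $x^a=1$ in~$A_V$, as there are at most $a^2$ of them. If $a<t$, then $Z\le A_V^{fa}\le B^a$, and $B^a$ is cyclic. In both cases $Z$ is characteristic in~$A_V$, and thus normal in~$V$.
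\end{proof}

Put $q:=\max\{4q_0,12t\}$. A graph of groups is \emph{reduced} if the group of every edge other than a loop is a proper subgroup of the groups at both of its ends. Every finite graph of groups can be made reduced by collapsing edges.

\begin{prop}\label{prop_large}
Let $\Lambda\in\cX$ be the fundamental group of a finite connected graph of finite groups whose edge groups have order at least~$q$. Then $\Lambda$ is virtually cyclic.
\end{prop}

\begin{proof}
Suppose not, and assume that the graph of groups is reduced. We claim that $\Lambda$ has a subgroup of one of the following forms, built from conjugates of vertex and edge groups:
\begin{enumerate}[\rm(a)]
\item $V*_EV'$ with $|V:E|\ge3$ and $|V':E|\ge2$;
\item $\Lambda_1*_V\Lambda_2$, where each $\Lambda_i$ is either $V\rtimes\Z$ or an amalgam $V*_{E_i}V_i$ with both indices equal to~$2$.
\end{enumerate}
An edge that is not a loop and has index at least $3$ at one end gives~(a). A loop with vertex group~$V$ and stable letter~$s$ gives the amalgam of $s^{-1}Vs$, $V$ and $sVs^{-1}$ along two conjugates of its edge group. This yields (a) if the loop has index at least~$3$, and (b) if it has index~$2$. In the remaining case, all loops have index~$1$ and all other edges have index $2$ at both ends. There are at least two edges, since $\Lambda$ is not virtually cyclic, and two edges at a common vertex give~(b).

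In case~(a), apply Lemma~\ref{lem_Z} to $D:=E$. Then $E$ has index at least $3$ in $N_V(Z)$ and at least $2$ in $N_{V'}(Z)$. So the subgroup $N_V(Z)*_EN_{V'}(Z)$ is not virtually cyclic. It has $Z$ as a normal subgroup, contrary to Lemma~\ref{lem_normal}.

In case~(b), put $E_i:=V$ if $\Lambda_i=V\rtimes\Z$, and apply Lemma~\ref{lem_Z} to $D:=E_1\cap E_2$. This group has index at most $4$ in $V$ and in the groups~$V_i$, so $Z$ is normal in all of them. In $V\rtimes\Z$, an infinite subgroup of $\Z$ centralises~$V$. Hence both groups $N_{\Lambda_i}(Z)$ are infinite, virtually cyclic, and contain~$V$. Their amalgam along $V$ contradicts Lemma~\ref{lem_normal}.
\end{proof}

\section{Counting relators}\label{sec_count}

For a finitely presented group~$\Lambda$, let $m(\Lambda)$ be the least total number of generators and relators in a presentation of it. All constants implicit in $O(\cdot)$ depend only on~$t$. By Lemma~\ref{lem_jordan}, every finite group $V\in\cX$ has $m(V)=O(1)$. So if $\Lambda\in\cX$ is the fundamental group of a graph of groups with $k$ edges and finite edge groups, the usual presentation shows that
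\begin{equation}\label{eq_sum}
m(\Lambda)\le\sum_v m(\Lambda_v)+O(k).
\end{equation}
An infinite virtually cyclic group splits with one edge and finite vertex groups. Hence all virtually cyclic groups in $\cX$ have $m(\Lambda)=O(1)$.

By Theorem~\ref{thm_virtual}, every $\Lambda\in\cX$ has a rational Euler characteristic $\chi(\Lambda)$, see \cite[Section~IX.7]{Brown}. It is $1/|\Lambda|$ for finite~$\Lambda$, it is multiplied by the index on passing to a subgroup of finite index, and for a graph of groups as above it equals $\sum_v\chi(\Lambda_v)-\sum_e1/|\Lambda_e|$.

\begin{lem}\label{lem_oneended}
Let $\Lambda\in\cX$ be one-ended. Then $m(\Lambda)=O(1+|\chi(\Lambda)|)$, and there is a list of $O(1+|\chi(\Lambda)|)$ finite subgroups such that every finite subgroup is conjugate into one of them. Moreover, either $\chi(\Lambda)\le-1/(84t)$, or $\chi(\Lambda)=0$ and all finite subgroups have order less than~$q$.
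\end{lem}

\begin{proof}
By Theorem~\ref{thm_virtual}, $\Lambda$ is virtually the group of a closed aspherical surface. So it has a finite normal subgroup $Z$ such that $\Delta:=\Lambda/Z$ is a discrete cocompact group of isometries of the Euclidean or the hyperbolic plane. This is classical in the first case and follows from~\cite{Kerckhoff} in the second. Lemma~\ref{lem_normal} gives $|Z|<t$, and we have $\chi(\Delta)=|Z|\,\chi(\Lambda)$.

We use the standard description of such groups~$\Delta$, see~\cite{ZVC}. The quotient of the plane is a compact surface~$\Sigma$ with cone points of orders $a_i\ge2$ and corner points of orders $b_j\ge2$, and
\[
\chi(\Delta)=\chi(\Sigma)-\sum_i\Bigl(1-\frac1{a_i}\Bigr)-\frac12\sum_j\Bigl(1-\frac1{b_j}\Bigr).
\]
So the genus of $\Sigma$ and its numbers of boundary components, cone points and corner points are $O(1+|\chi(\Delta)|)$. The same bound follows for the size of the standard presentation of~$\Delta$ and for the number of conjugacy classes of point stabilisers. Every finite subgroup of $\Delta$ fixes a point. In the hyperbolic case $\chi(\Delta)\le-1/84$. In the Euclidean case $\chi(\Delta)=0$ and point stabilisers have order at most~$12$. Since $|Z|<t$, the assertions for $\Lambda$ follow.
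\end{proof}

The way in which we count small edge groups below goes back to Linnell's accessibility theorem~\cite{Linnell}. Proposition~\ref{prop_large} deals with the large ones.

\begin{proof}[Proof of Theorem~\ref{thm_uniform}]
Let $n:=|S|\geq 1$. A subgroup $\Gamma_0$ of index $k$ as in Theorem~\ref{thm_virtual} has a $2$-dimensional classifying space and is generated by $k(n-1)+1$ elements. So $-\chi(\Gamma_0)\le b_1(\Gamma_0)-1\le k(n-1)$, and thus $-\chi(\Gamma)\le n-1$.

As $\Gamma$ is finitely presented, Dunwoody's theorem~\cite{D-Access} makes it the fundamental group of a finite reduced graph of groups with finite edge groups and finite or one-ended vertex groups. Choose a rooted spanning tree. If $v$ is not the root, $\Gamma_v$ is finite and $e$ joins $v$ to its parent, then $\chi(\Gamma_v)\le1/(2|\Gamma_e|)$. The root has $\chi(\Gamma_v)\le1$. Therefore
\begin{equation}\label{eq_linnell}
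\frac12\sum_e\frac1{|\Gamma_e|}+\sum_{\Gamma_v\text{ one-ended}}|\chi(\Gamma_v)|\ \le\ 1-\chi(\Gamma)\ \le\ n.
\end{equation}
Call an edge \emph{small} if its group has order less than~$q$. By~\eqref{eq_linnell} there are at most $2qn$ small edges. By Lemma~\ref{lem_oneended}, at most $84tn$ one-ended vertex groups have $\chi\ne0$. Every other one-ended vertex is incident with a small edge, unless the graph has no edges. So there are $O(n)$ one-ended vertices, and the sum of $1+|\chi(\Gamma_v)|$ over them is $O(n)$.

Replace each one-ended vertex $v$ by a star. Its centre carries~$\Gamma_v$, its leaves carry the groups of the list in Lemma~\ref{lem_oneended}, and each of its edges carries the group of its leaf. After conjugating within~$\Gamma_v$, we can attach the original edges at $v$ to the leaves. This does not change the fundamental group. The stars have $O(n)$ edges in total.

Deleting the edges of the stars and the small edges leaves $O(n)$ components. Each is either the centre of a star or a graph of finite groups whose edge groups have order at least~$q$. By Proposition~\ref{prop_large}, a component of the second kind has a virtually cyclic fundamental group, for which $m=O(1)$. By Lemma~\ref{lem_oneended}, the values of $m$ at the centres add up to $O(n)$. Collapsing every component to a vertex, and keeping the $O(n)$ other edges, we obtain $m(\Gamma)=O(n)$ from~\eqref{eq_sum}.

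It remains to change the generators. Start with a presentation $\langle X\mid R'\rangle$ with $|R'|=O(n)$. Add the generators in~$S$, with $n$ relators that express them in terms of~$X$. Then substitute for each $x\in X$ a word in $S$ that represents it. These are Tietze transformations, and they give a presentation on~$S$ with at most $|R'|+n=O(n)$ relators.
\end{proof}

\begin{rem}\label{rem_lower}
Let $t\ge3$, let $k$ be largest with $2^k<t$, and let $\Gamma$ be the free product of $j$ elementary abelian groups of order~$2^k$, with its $jk$ standard generators. The blocks of the Cayley graph have $2^k$ vertices, so it has no $K_t$ minor. Every presentation of $\Gamma$ has at least $\dim H_2(\Gamma;\mathbb F_2)=jk(k+1)/2$ relators. Hence a linear number of relators is needed, and $c_t\ge\frac12\log_2t$. Our proof gives no explicit upper bound on~$c_t$, because of the limit argument in Lemma~\ref{lem_jordan}.
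\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} S.~Albrechtsen and M.~Hamann, \emph{Asymptotic half-grid and full-grid minors}, J. Combin. Theory Ser.~B \textbf{176} (2026), 440--485; arXiv:2412.15675.

\bibitem{AHJKW} S.~Albrechtsen, T.~Huynh, R.W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A Menger-type theorem for two induced paths}, SIAM J. Discrete Math. \textbf{38} (2024), 1438--1450.

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas, \emph{A separator theorem for nonplanar graphs}, J. Amer. Math. Soc. \textbf{3} (1990), 801--808.

\bibitem{B-Contraction} L.~Babai, \emph{Some applications of graph contractions}, J. Graph Theory \textbf{1} (1977), 125--130.

\bibitem{B-Maps} L.~Babai, \emph{Vertex-transitive graphs and vertex-transitive maps}, J. Graph Theory \textbf{15} (1991), 587--627.

\bibitem{Ubiquity} N.~Bowler, C.~Elbracht, J.~Erde, J.P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity of graphs with nowhere-linear end structure}, J. Graph Theory \textbf{103} (2023), 564--598.

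\bibitem{Brown} K.S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{DNSS} A.~Divoux, T.~Nguyen, A.~Scott and P.~Seymour, \emph{Asymptotic structure.~V. The coarse Menger conjecture in bounded path-width}, arXiv:2509.08762.

\bibitem{Droms} C.~Droms, \emph{Infinite-ended groups with planar Cayley graphs}, J. Group Theory \textbf{9} (2006), 487--496.

\bibitem{D-Access} M.J.~Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem{D-Planar} M.J.~Dunwoody, \emph{Planar graphs and covers}, arXiv:0708.0920.

\bibitem{EG} L.~Esperet and U.~Giocanti, \emph{Coarse geometry of quasi-transitive graphs beyond planarity}, arXiv:2312.08902.

\bibitem{EGL} L.~Esperet, U.~Giocanti and C.~Legrand-Duchesne, \emph{The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem}, J. Combin. Theory Ser.~B \textbf{169} (2024), 561--613.

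\bibitem{G-Cubic} A.~Georgakopoulos, \emph{The planar cubic Cayley graphs}, Mem. Amer. Math. Soc. \textbf{250} (2017); arXiv:1102.2087.

\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and metric spaces}, arXiv:2305.07456.

\bibitem{H-Access} M.~Hamann, \emph{Accessibility in transitive graphs}, Combinatorica \textbf{38} (2018), 847--859.

\bibitem{H-Planar} M.~Hamann, \emph{Planar transitive graphs}, Electron. J. Combin. \textbf{25} (2018), P4.8; arXiv:1511.08777.

\bibitem{Justin} J.~Justin, \emph{Groupes et semi-groupes \`a croissance lin\'eaire}, C. R. Acad. Sci. Paris S\'er.~A \textbf{273} (1971), 212--214.

\bibitem{Kerckhoff} S.P.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem{Linnell} P.A.~Linnell, \emph{On accessibility of groups}, J. Pure Appl. Algebra \textbf{30} (1983), 39--46.

\bibitem{M-Access} J.P.~MacManus, \emph{Accessibility, planar graphs, and quasi-isometries}, arXiv:2310.15242.

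\bibitem{M-Note} J.P.~MacManus, \emph{A note on transitive graphs quasi-isometric to planar (Cayley) graphs}, preprint, 2024.

\bibitem{M-Fat} J.P.~MacManus, \emph{Fat minors in finitely presented groups}, arXiv:2408.10748.

\bibitem{M-Rigid} J.P.~MacManus, \emph{Minor exclusion and planar rigidity}, arXiv:2610.12576.

\bibitem{Mader} W.~Mader, \emph{Homomorphieeigenschaften und mittlere Kantendichte von Graphen}, Math. Ann. \textbf{174} (1967), 265--268.

\bibitem{ZVC} H.~Zieschang, E.~Vogt and H.-D.~Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

\end{thebibliography}

\end{document}
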